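\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\DbZ}{D^b_{\operatorname{coh},Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
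\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sys}{sys}

\title[Stability conditions and properness]{Stability conditions, properness,\\ and the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separated scheme of finite type over a field is proper if its bounded derived category of coherent sheaves admits a locally finite Bridgeland stability condition. Over an uncountable field, local finiteness can be dropped. Combined with a theorem of Li, this shows that a smooth quasi-projective complex variety carries a stability condition exactly when it is projective. There are versions for algebraic stacks, perfect complexes, and prescribed supports. On an arbitrary Noetherian scheme, a stability condition induces a product formula on each regular curve that is finite over the scheme. This determines which Dedekind schemes carry a stability condition of positive systole.
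\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is known}

A basic question about Bridgeland's stability conditions \cite{Bridgeland} is which schemes carry one. For smooth projective complex varieties it was answered by Li \cite{Li}: all of them do. The construction has since been extended to projective families \cite{LLLMPSZ}.

In the opposite direction, two obstructions are relevant here. The first comes from singularities. If $X$ is a singular Noetherian scheme of finite dimension, then $\Perf(X)$ has no bounded $t$-structure \cite{Neeman}, and hence no stability condition. The second comes from global functions. Kawatani proved that $\Db(X)$ has no locally finite stability condition if $X$ is an affine Noetherian scheme of positive dimension \cite{KawataniAffine}. He then treated schemes that are proper over an affine scheme and have positive-dimensional image there \cite{KawataniLinear}.

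These results leave open whether properness is necessary for existence. Kawatani's arguments use a ring of positive dimension acting on the whole category. They therefore do not apply to a variety whose global functions are constant, such as $\mathbb{P}^2$ minus a point, or the total space of an ample line bundle on a projective variety of positive dimension.

\subsection{What we do}

We prove that properness is necessary. As in Kawatani's work, we let functions act on Harder--Narasimhan factors. The difference is that our functions act on a single object. They come from a curve that leaves $X$, so no global functions are needed. The other tools are Fitting's lemma and Ikeda's triangle inequality for mass \cite{Ikeda}. They are collected in \S\ref{sec:key}.

\subsubsection{Properness}

The main result is the following.

\begin{theorem}\label{thm:proper}
Let $X$ be an algebraic stack of finite type over a field $k$, let $Z$ be a closed subset of $X$, and let $\cD$ be a full triangulated subcategory of $\Db(X)$. Assume that $\cD$ contains $\DbZ(X)$, or that $X$ is a scheme and $\cD$ contains $\Perf_Z(X)$.

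Suppose that $\cD$ admits a stability condition $\sigma$, and that $\sigma$ is locally finite or $k$ is uncountable. Then $Z$ is universally closed over $k$. In particular, $Z$ is proper over $k$ if it is separated.
\end{theorem}

The stability condition is not assumed to be numerical, to satisfy the support property, or to be compatible with the tensor product. Over $\mathbb{C}$ it is subject to no hypothesis at all. Separatedness does not follow from existence; see Example~\ref{ex:curves}.

For quasi-projective varieties this completes the picture.

\begin{corollary}\label{cor:qproj}
Let $X$ be a quasi-projective complex variety. Then $\Perf(X)$ admits a stability condition if, and only if, $X$ is smooth and projective. In particular, for smooth $X$, the category $\Db(X)$ admits a stability condition if, and only if, $X$ is projective.
\end{corollary}

A version for subcategories that are linear over a base, such as semiorthogonal components in families, appears in Corollary~\ref{cor:linear}.

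\subsubsection{The product formula}

A Noetherian scheme with a stability condition need not be of finite type over a field, so properness is not the right notion in general. We replace it by a condition on curves. The \emph{systole} $\sys(\sigma)$ is the infimum of the masses of nonzero objects. It is positive whenever $\sigma$ satisfies the support property.

\begin{theorem}\label{thm:product}
Let $X$ be a Noetherian scheme and let $\sigma$ be a stability condition on $\Db(X)$ with mass function $m$. Let $\pi\colon C\to X$ be a finite morphism from a Dedekind scheme. For each closed point $x$ of $C$, the limit
\[
w(x)=\lim_{j\to\infty}\frac{1}{j}\,m\big(\pi_*(\cO_{C,x}/\mathfrak{m}_x^j)\big)
\]
exists and satisfies $w(x)\geq\sys(\sigma)$. Moreover, for every nonzero rational function $f$ on $C$,
\[
\sum_x w(x)\ord_x(f)=0.
\]
\end{theorem}

When the systole is positive, this says that $C$ is complete in the sense of Artin--Whaples \cite{ArtinWhaples}: its function field satisfies a product formula over the points of $C$. The result is similar in spirit to the positivity lemma of Bayer--Macr\`i \cite{BayerMacri}, which concerns families of semistable objects over a curve already known to be projective. Here the points need not be semistable, and completeness is the conclusion.

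In dimension one there is a converse.

\begin{corollary}\label{cor:dedekind}
Let $C$ be a Dedekind scheme. Then $\Db(C)$ admits a stability condition of positive systole if, and only if, $C$ satisfies a product formula whose weights are bounded below by a positive constant.
\end{corollary}

Lastly, we remove local finiteness from the affine theorem of \cite{KawataniAffine}, with no hypothesis on the base.

\begin{theorem}\label{thm:quasiaffine}
Let $x$ be a closed point of a Noetherian scheme $X$, and let $F$ be the common zero locus of the global functions vanishing at $x$. If $x$ is isolated in $F$ but not in $X$, then $\Db(X)$ admits no stability condition. This applies to every quasi-affine Noetherian scheme of positive dimension.
\end{theorem}

We do not know whether local finiteness can be dropped from Theorem~\ref{thm:proper} over countable fields. We also do not address existence on proper varieties that are not projective.

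\section{Preliminaries}

\subsection{Notation/convention}

Algebraic stacks have quasi-compact and separated diagonal, and closed subsets carry their reduced structure. Subcategories are closed under isomorphism. For Noetherian $X$, we write $\Db(X)$ for the derived category of complexes with bounded coherent cohomology, and $\Perf(X)$ for the perfect complexes. A subscript $Z$ means that the support lies in $Z$. The cohomology sheaves of $E$ are denoted by $\cH^i(E)$.

\subsection{Stability conditions}

A \textbf{stability condition} on a triangulated category $\cD$ is a pair $\sigma=(\cZ,\cP)$ as in \cite[Definition 1.1]{Bridgeland}. Here $\cZ\colon K_0(\cD)\to\mathbb{C}$ is a homomorphism, and the $\cP(\phi)$, for $\phi\in\mathbb{R}$, are full additive subcategories such that:
\begin{enumerate}
\item $\cZ(A)\in\mathbb{R}_{>0}\,e^{i\pi\phi}$ for all nonzero $A$ in $\cP(\phi)$;
\item $\cP(\phi+1)=\cP(\phi)[1]$;
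\item $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item every nonzero $E$ is a finite iterated extension of nonzero objects $A_i\in\cP(\phi_i)$ with $\phi_1>\dots>\phi_r$.
\end{enumerate}
The nonzero objects of $\cP(\phi)$ are called \textbf{semistable} of phase $\phi$, and the $A_i$ are the \textbf{Harder--Narasimhan factors} of $E$.

The \textbf{mass} of $E$ is $m(E)=\sum_i|\cZ(A_i)|$. It is invariant under shifts, additive on direct sums, and positive on nonzero objects. The \textbf{systole} is $\sys(\sigma)=\inf_{E\neq0}m(E)$. Under the support property, $|\cZ(A)|$ is bounded below on semistable objects by a constant times the norm of a nonzero vector in a fixed lattice of finite rank. The systole is then positive.

\begin{reminder}\label{rem:facts}
We use the following facts from \cite[\S\S3--5]{Bridgeland}.
\begin{enumerate}
\item Each $\cP(\phi)$ is abelian, and its short exact sequences give distinguished triangles. If $\sigma$ is \textbf{locally finite} in the sense of \cite[Definition 5.7]{Bridgeland}, then every object of $\cP(\phi)$ has finite length. This is the only consequence of local finiteness that we need.
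\item For each real $\theta$, the extension closure $\cP((\theta,\theta+1])$ of the $\cP(\phi)$ with $\theta<\phi\leq\theta+1$ is the heart of a bounded $t$-structure.
\item If $E\neq0$ is not semistable, there is a distinguished triangle
\begin{equation}\label{eq:top}
B\to E\to B'\to B[1]
\end{equation}
where $B=A_1$ and $B'$ has factors $A_2,\dots,A_r$. One has $\Hom(B,B'[i])=0$ for $i\leq0$. Hence every endomorphism of $E$ extends uniquely to an endomorphism of this triangle.
\end{enumerate}
\end{reminder}

\subsection{Product formulas}

A \textbf{Dedekind scheme} is an integral regular Noetherian scheme of dimension one. It is not required to be affine or separated.

\begin{definition}
A \textbf{product formula} on a Dedekind scheme $C$ is an assignment of real weights $w(x)\geq0$ to the closed points such that $\sum_x w(x)\ord_x(f)=0$ for every nonzero rational function $f$.
\end{definition}

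\section{Key ingredients}\label{sec:key}

In the first three statements, $\sigma=(\cZ,\cP)$ is a stability condition on a triangulated category $\cD$. The following inequality is due to Ikeda \cite{Ikeda}. We include a proof, by a known averaging argument over hearts, to make clear that it needs no finiteness hypothesis.

\begin{lemma}\label{lem:mass}
If $E'\to E\to E''\to E'[1]$ is a distinguished triangle, then $m(E)\leq m(E')+m(E'')$.
\end{lemma}

\begin{proof}
Let $H_\theta$ be the cohomological functor to the heart $\cP((\theta,\theta+1])$. The function $r_\theta=\operatorname{Im}(e^{-i\pi\theta}\cZ)$ is additive and nonnegative on this heart. Since $H_\theta E'\to H_\theta E\to H_\theta E''$ is exact, we have
\[
r_\theta(H_\theta E)\leq r_\theta(H_\theta E')+r_\theta(H_\theta E'').
\]
On the other hand, $r_\theta(H_\theta E)$ is the sum of the numbers $|\cZ(A_i)|\sin\pi(\phi_i-\theta)$ over the factors of $E$ with $\theta<\phi_i\leq\theta+1$. Therefore
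\[
\int_{\mathbb{R}}r_\theta(H_\theta E)\,d\theta=\frac{2}{\pi}\,m(E).
\]
The same holds for $E'$ and $E''$, and integrating the inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $u$ be an endomorphism of $E$ with $u^j=0$ and $u^{j-1}\neq0$. Then $m(E)\geq j\sys(\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $s=\sys(\sigma)$ is positive. We show that $u^n=0$ for some $n\leq m(E)/s$, by induction on the number of Harder--Narasimhan factors.

If $E$ lies in $\cP(\phi)$, then its length there is at most $m(E)/s$, because $m$ is additive on $\cP(\phi)$. We can take $n$ to be this length.

Otherwise, $u$ induces nilpotent endomorphisms of the objects $B$ and $B'$ in \eqref{eq:top}. By induction, these satisfy $u^a=0$ on $B$ and $u^b=0$ on $B'$, with $a\leq m(B)/s$ and $b\leq m(B')/s$. Then $u^b\colon E\to E$ factors through $B\to E$, and $u^a$ kills the latter map. So $u^{a+b}=0$. Since $m(E)=m(B)+m(B')$, we can take $n=a+b$.
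\end{proof}

Next we extend Fitting's lemma from semistable objects to all objects.

\begin{proposition}\label{prop:fitting}
Suppose $\sigma$ is locally finite. For each endomorphism $f$ of an object $E$, there exist $n\geq0$ and $u\in\End(E)$ with $f^n=f^{n+1}\circ u$.
\end{proposition}

\begin{proof}
Call a $\mathbb{Z}[T]$-module \emph{split} if it is a direct sum of a module on which $T$ is nilpotent and a module on which $T$ is bijective. Homomorphisms respect such decompositions. Hence kernels and cokernels of maps between split modules are split.

A module $M$ is split if, and only if, the map $M\to M[T^{-1}]$ is surjective and its kernel $N$ is killed by some $T^n$. Indeed, in that case $M=N\oplus T^nM$. By the snake lemma, it follows that extensions of split modules are split.

Let $T$ act on $\Hom(G,E)$ by composition with $f$. We claim that this module is split for every object $G$. If $E$ is semistable, then it has finite length in $\cP(\phi)$. Fitting's lemma writes $E$ as a direct sum of an object on which $f$ is nilpotent and one on which $f$ is invertible, which proves the claim in this case.

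In general, extend $f$ to the triangle \eqref{eq:top}. The long exact sequence obtained by applying $\Hom(G,-)$ is then $\mathbb{Z}[T]$-linear. The claim follows by induction on the number of factors.

Taking $G=E$ gives $f^n\End(E)=f^{n+1}\End(E)$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $X$ be a Noetherian scheme such that $\Db(X)$ admits a locally finite stability condition. If $\pi\colon Y\to X$ is finite and $Y$ is integral, then $\Gamma(Y,\cO_Y)$ is a field. In particular, $X$ has no affine closed subscheme of positive dimension.
\end{corollary}

\begin{proof}
A nonzero function $f$ on $Y$ acts injectively on $\pi_*\cO_Y$. Proposition~\ref{prop:fitting} gives $f^n\pi_*\cO_Y=f^{n+1}\pi_*\cO_Y$ for some $n$. Hence $f$ also acts surjectively, and so $f$ is a unit.
\end{proof}

The last ingredient is geometric. It produces a nonconstant function from any failure of universal closedness.

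\begin{lemma}\label{lem:escape}
Let $Z$ be an algebraic stack of finite type over a field $k$ that is not universally closed. Then there is an irreducible closed subset $W$ of $Z\times\bA^1$ that is finite over $Z$ and dominates $\bA^1$.
\end{lemma}

\begin{proof}
We first find an affine $k$-scheme $S$ of finite type for which $Z\times S\to S$ is not closed. Suppose there is none. Let $R$ be any $k$-algebra, let $V$ be closed in $Z_R$, and let $s\in\Spec(R)$ lie outside the image of $V$. The fiber over $s$ is quasi-compact, so it lies in a quasi-compact open subset $U$ disjoint from $V$. This $U$ descends to a finitely generated subalgebra of $R$. Hence the image of its complement is closed in $\Spec(R)$. That image contains the image of $V$ and avoids $s$. Thus $V$ has closed image, and $Z$ is universally closed, contrary to the hypothesis.

Now fix such an $S$, and a closed subset $V$ of $Z\times S$ whose image $I$ is not closed. By Chevalley's theorem, $I$ is constructible. So there is a closed point $c\notin I$ in the closure of an irreducible locally closed subset $I_0\subseteq I$. Choose an integral closed curve $\Gamma$ in $\overline{I_0}$ that passes through $c$ and meets $I_0$. The generic point of $\Gamma$ lies in $I$, and we pick a point $v\in V$ above it.

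Let $\overline{\Gamma}$ be an integral projective curve containing $\Gamma$ as an open subscheme. Let $W'$ be the closure of $v$ in $Z\times\overline{\Gamma}$. The part of $W'$ over $\Gamma$ is contained in $V$, so $W'$ does not meet $Z\times\{c\}$. Thus $W'$ is proper over $Z$ and is closed in $Z\times(\overline{\Gamma}\setminus\{c\})$.

The curve $\overline{\Gamma}\setminus\{c\}$ is affine, so it admits a finite surjection onto $\bA^1$. Let $W$ be the resulting image of $W'$ in $Z\times\bA^1$. It is closed and irreducible, and it dominates $\bA^1$. The morphism $W\to Z$ is affine and of finite type. It is universally closed because $W'$ surjects onto $W$. Hence it is finite.
\end{proof}

\section{Properness}

Throughout this section $k$ is a field and $t$ is the coordinate on $\bA^1$. For any $Y$, we write $p\colon Y\times\bA^1\to Y$ for the projection. Since $p$ is affine, $p_*$ is exact and faithful on quasi-coherent sheaves.

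\begin{proposition}\label{prop:test}
Let $Y$ be an algebraic stack of finite type over $k$. Let $K$ be an object of $\Db(Y\times\bA^1)$ whose support is finite over $Y$ and dominates $\bA^1$. Let $\cD$ be a full triangulated subcategory of $\Db(Y)$ containing $P=p_*K$. Then $\cD$ has no locally finite stability condition. If $k$ is uncountable, then $\cD$ has no stability condition.
\end{proposition}

\begin{proof}
Note that $P$ has coherent cohomology by the finiteness of the support, and that $k[t]$ acts on $P$. Choose an irreducible component $W$ of $\supp(K)$ that dominates $\bA^1$. Its image is constructible and dense, so it contains all but finitely many closed points.

Suppose first that $\cD$ has a locally finite stability condition. Choose $i$ such that $W\subseteq\supp\cH^i(K)$. Choose a point $y\in W$ lying over a closed point of $\bA^1$, and let $f\in k[t]$ be the irreducible polynomial defining that point.

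By Proposition~\ref{prop:fitting}, we have $f^n\cH^i(P)=f^{n+1}\cH^i(P)$ for some $n$. Hence
\[
f^n\cH^i(K)=f^{n+1}\cH^i(K).
\]
As $f$ vanishes at $y$, Nakayama's lemma shows that the coherent sheaf $f^n\cH^i(K)$ is zero near $y$. In particular it is zero at the generic point of $W$. But there $f$ is invertible and $\cH^i(K)$ is nonzero. This is a contradiction.

Now suppose that $k$ is uncountable and that $\cD$ has any stability condition. For $a\in k$, set
\[
P_a=\operatorname{cone}(P\xrightarrow{t-a}P)\cong p_*\big(K\otimes^{\mathbf{L}}_{k[t]}k[t]/(t-a)\big).
\]
This object lies in $\cD$, and it is nonzero whenever $a$ lies in the image of $W$. For distinct $a_1,\dots,a_r$, the Chinese remainder theorem identifies the cone of $\prod_l(t-a_l)$ on $P$ with $\bigoplus_lP_{a_l}$. So Lemma~\ref{lem:mass} gives
\[
\sum_{l=1}^r m(P_{a_l})\leq 2\,m(P).
\]
The bound is independent of the chosen points. Therefore $m(P_a)>0$ for only countably many $a$, which is again a contradiction.
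\end{proof}

\begin{lemma}\label{lem:perfect}
Let $X$ be a scheme of finite type over $k$, and let $W$ be a closed subset of $X\times\bA^1$ that is finite over $X$. Then there is a perfect complex $K$ with support $W$, and for any such $K$ the complex $p_*K$ is perfect.
\end{lemma}

\begin{proof}
Every closed subset of a Noetherian scheme is the support of a perfect complex \cite[Lemma 3.4]{Thomason}. The complex $p_*K$ has bounded coherent cohomology. It has finite Tor-dimension because $p$ is flat and affine. Hence it is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Suppose $Z$ is not universally closed. Let $W\subseteq Z\times\bA^1$ be given by Lemma~\ref{lem:escape}, and view it as a closed subset of $X\times\bA^1$.

If $\cD$ contains $\DbZ(X)$, take $K=\cO_W$. If $X$ is a scheme and $\cD$ contains $\Perf_Z(X)$, take $K$ as in Lemma~\ref{lem:perfect}. In either case $p_*K$ is supported on $Z$ and belongs to $\cD$. This contradicts Proposition~\ref{prop:test}.
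\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qproj}]
If $X$ is smooth and projective, then $\Perf(X)=\Db(X)$ admits a stability condition by \cite{Li}.

Conversely, suppose $\Perf(X)$ admits a stability condition. By Theorem~\ref{thm:proper}, the variety $X$ is proper, and hence projective. Moreover, $\Perf(X)$ has a bounded $t$-structure. By \cite[Theorem 0.1]{Neeman}, a finite-dimensional Noetherian scheme with this property is regular. So $X$ is smooth.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $g\colon Y\to X$ be a morphism of schemes of finite type over $k$. Let $\cD$ be a full triangulated subcategory of $\Db(Y)$ that is stable under tensoring with $\mathbf{L}g^*\Perf(X)$. Suppose $\cD$ admits a stability condition, assumed locally finite if $k$ is countable. Then for each $E$ in $\cD$, every closed subset $Z$ of $X$ contained in $g(\supp E)$ is universally closed over $k$.
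\end{corollary}

\begin{proof}
Suppose not. Choose $W\subseteq Z\times\bA^1$ by Lemma~\ref{lem:escape}, and a perfect complex $K_0$ on $X\times\bA^1$ with support $W$. Set
\[
K=p^*E\otimes^{\mathbf{L}}\mathbf{L}(g\times1)^*K_0.
\]
The support of $K$ is $\supp(E)\times_XW$. This is finite over $Y$ and surjects onto $W$, so it dominates $\bA^1$.

Base change along the flat morphism $p$ and the projection formula give
\[
p_*K\cong E\otimes^{\mathbf{L}}\mathbf{L}g^*p_*K_0.
\]
By Lemma~\ref{lem:perfect}, this object lies in $\cD$. That contradicts Proposition~\ref{prop:test}.
\end{proof}

\begin{example}
Work over $\mathbb{C}$.
\begin{enumerate}
\item There is no stability condition on $\Db(X)$ if $X$ is a dense open subset of a projective variety with nonempty complement. The codimension of the complement plays no role.
\item The same holds for the total space of any nonzero vector bundle on a variety, and for the moduli stacks $\mathcal{M}_g$ with $g\geq2$.
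\item Let $g\colon Y\to X$ be a morphism of varieties. Suppose an $X$-linear semiorthogonal component of $\Db(Y)$ contains an object whose support surjects onto $X$. If that component has a stability condition, then $X$ is proper.
\end{enumerate}
\end{example}

\section{The product formula}

We now leave the finite type setting and work on an arbitrary Noetherian scheme.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For a coherent sheaf $M$ on $C$, write $\mu(M)=m(\pi_*M)$. The functor $\pi_*$ is exact and faithful. By Lemma~\ref{lem:mass} and rotation of triangles, the value of $\mu$ on any term of a short exact sequence is at most the sum of its values on the other two.

Put $T_{x,j}=\cO_{C,x}/\mathfrak{m}_x^j$. The exact sequences
\[
0\to T_{x,i}\to T_{x,i+j}\to T_{x,j}\to0
\]
show that $j\mapsto\mu(T_{x,j})$ is subadditive. So the limit $w(x)$ exists by Fekete's lemma.

A uniformizer at $x$ gives an endomorphism $u$ of $\pi_*T_{x,j}$ with $u^j=0$ and $u^{j-1}\neq0$. Lemma~\ref{lem:nilpotent} gives $\mu(T_{x,j})\geq j\sys(\sigma)$. Hence $w(x)\geq\sys(\sigma)$.

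Let $D=\sum n_x[x]$ be an effective divisor on $C$. Since $\cO_{jD}=\bigoplus_xT_{x,jn_x}$, we have
\[
\lim_{j\to\infty}\frac{\mu(\cO_{jD})}{j}=\sum_xn_xw(x).
\]
The exact sequence $0\to\cO_C(-jD)\to\cO_C\to\cO_{jD}\to0$ gives
\[
\big|\mu(\cO_C(-jD))-\mu(\cO_{jD})\big|\leq\mu(\cO_C).
\]
Consequently,
\[
\sum_xn_xw(x)=\lim_{j\to\infty}\frac{\mu(\cO_C(-jD))}{j}.
\]
The right side depends only on the isomorphism class of $\cO_C(D)$. Applying this to the divisors of zeros and of poles of $f$ proves the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dedekind}]
One direction is Theorem~\ref{thm:product} with $\pi$ the identity. The other is the classical construction of slope stability.

Suppose $C$ has a product formula with weights $w(x)\geq c>0$. These define a homomorphism $\deg\colon\operatorname{Pic}(C)\to\mathbb{R}$. For a coherent sheaf $M$, set
\[
\cZ(M)=-\deg(\det M)+i\operatorname{rank}(M).
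\]
A nonzero torsion sheaf has degree at least $c$, so $\cZ$ is a stability function on $\operatorname{coh}(C)$.

By \cite[Propositions 2.4 and 5.3]{Bridgeland}, it defines a stability condition provided that there are no infinite chains of the following two kinds: successive quotients with strictly decreasing phases, and successive subobjects with strictly increasing phases. The first kind is excluded because $C$ is Noetherian. In a chain of the second kind the rank is eventually constant. If this rank is zero, the phases are eventually equal to $1$. If it is positive, the successive quotients are torsion, so the degrees and the phases decrease. Thus the second kind is excluded too.

Finally, $|\cZ(M)|\geq\min(1,c)$ for every nonzero $M$. So the systole is positive.
\end{proof}

\begin{example}\label{ex:curves}
The following show the limits of Theorem~\ref{thm:proper}.
\begin{enumerate}
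\item Let $C$ be the projective line over an algebraically closed field with its origin doubled. Give the two origins weight $1$ and all other closed points weight $2$. This is a product formula, so $\Db(C)$ has a stability condition of positive systole, although $C$ is not separated.
\item The Fargues--Fontaine curve attached to an algebraically closed perfectoid field of characteristic $p$ is a Dedekind scheme. It satisfies a product formula with all weights equal to $1$ \cite{FarguesFontaine}. It therefore carries such a stability condition, although it is not of finite type over a field.
\end{enumerate}
\end{example}

It remains to prove Theorem~\ref{thm:quasiaffine}. With no hypothesis on $\sigma$, Lemma~\ref{lem:nilpotent} gives no information, and we bound masses from below by a local argument instead.

\begin{lemma}\label{lem:residue}
Let $x$ be a closed point of a Noetherian scheme $X$. Suppose $x$ is isolated in the common zero locus $F$ of the global functions vanishing at $x$. Then the skyscraper sheaf $k(x)$ is semistable for every stability condition on $\Db(X)$.
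\end{lemma}

\begin{proof}
Suppose not, and consider the triangle $B\to k(x)\to B'\to B[1]$ of \eqref{eq:top}. A global function vanishing at $x$ acts on this triangle, and acts by zero on $k(x)$. By the uniqueness in Reminder~\ref{rem:facts}(3), it acts by zero on $B$ and $B'$. Hence both are supported on $F$.

The triangle therefore splits into a part supported at $x$ and a part supported on the closed set $F\setminus\{x\}$. The latter has the form $N\to0\to N[1]$. Since $\Hom(B,B'[-1])=0$, we get $N=0$. So the cohomology sheaves of $B$ and $B'$ are $\cO_{X,x}$-modules of finite length.

Let $a$ be the largest integer with $\cH^a(B)\neq0$, and let $b$ be the smallest integer with $\cH^b(B')\neq0$. The first module has $k(x)$ as a quotient and the second has $k(x)$ as a submodule. Therefore
\[
\Hom(B,B'[b-a])\cong\Hom(\cH^a(B),\cH^b(B'))\neq0.
\]
This forces $b>a$.

The long exact sequence of cohomology now shows that $\cH^a(B)$ injects into $\cH^a(k(x))$, and that $\cH^b(k(x))$ surjects onto $\cH^b(B')$. Hence $a=0=b$, a contradiction.
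\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasiaffine}]
Suppose $\Db(X)$ has a stability condition. By Lemma~\ref{lem:residue}, the sheaf $k(x)$ is semistable. Hence every sheaf of finite length $\ell\geq1$ supported at $x$ is semistable of the same phase, and has mass $\ell\,m(k(x))$.

As $x$ is not isolated in $X$, there is an integral closed subscheme $Y$ containing $x$ with $\dim\cO_{Y,x}=1$. As $x$ is isolated in $F$, the scheme $Y$ is not contained in $F$. So some global function $f$ vanishes at $x$ and is nonzero on $Y$.

The point $x$ is isolated in the support of $\cO_Y/f^j\cO_Y$. Thus this sheaf has $\cO_{Y,x}/f^j\cO_{Y,x}$ as a direct summand, and the summand has length at least $j$. Applying Lemma~\ref{lem:mass} to the cone of $f^j$ on $\cO_Y$ gives
\[
j\,m(k(x))\leq m(\cO_Y/f^j\cO_Y)\leq2\,m(\cO_Y)
\]
for all $j\geq1$. This is impossible.

If $X$ is quasi-affine, then $F=\{x\}$ for every closed point $x$. If $X$ also has positive dimension, some closed point is not isolated. This proves the last assertion.
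\end{proof}

\end{document}
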